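# Sharp nodal volume and rectifiability of the singular set for the singular Lane–Emden equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sign-changing solutions of $-\Delta u=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}$ with $0<q<1$, in any dimension $N\ge2$ and without minimality assumptions. Soave and Terracini proved that the nodal set has dimension $N-1$ and that its singular part has dimension at most $N-2$. We determine the volume of the nodal set up to constants: it is of order $\|u\|_{L^q}^{-(2-q)/2}$. This is the analogue of Yau's conjecture for this equation. We also prove that the singular set is $(N-2)$-rectifiable with locally finite Minkowski content, and that solutions have the optimal Hölder and Sobolev regularity.

## 1. Introduction

Let $N\ge2$, $0<q<1$ and $\lambda_\pm>0$. Put
$$F(s)=\tfrac1q\big(\lambda_+(s^+)^q+\lambda_-(s^-)^q\big),\qquad f=F'\ \text{ on }\mathbb R\setminus\{0\},$$
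$$\gamma=\frac2{2-q}\in(1,2),\qquad \alpha=\gamma-1=\frac q{2-q},\qquad \kappa=q\gamma=2\alpha\in(0,2).$$

A **solution** in an open set $\Omega\subset\mathbb R^N$ is a function $u\in C^1(\Omega)$ such that
$$-\Delta u=f(u)\quad\text{in }\{u\ne0\},\tag{1.1}$$
$$\int \langle dY[\nabla u],\nabla u\rangle-\operatorname{div}Y\,\big(\tfrac12|\nabla u|^2-F(u)\big)=0\quad\text{for all }Y\in C_c^\infty(\Omega;\mathbb R^N).\tag{1.2}$$
These are the $C^1$ stationary solutions of [ST2]. By [ST2, Theorem 1.2], they include all the *good solutions* considered there. Write
$$Z(u)=\{u=0\},\qquad \Sigma(u)=\{u=|\nabla u|=0\}.$$

### Previous results

Soave and Terracini [ST2] proved the following for nontrivial good solutions.

- They belong to $C^{1,\beta}_{\rm loc}$ for every $\beta<\alpha$.
- They vanish to order $1$ or $\gamma$, are nondegenerate, and have homogeneous blow-ups.
- A nonempty nodal set has Hausdorff dimension $N-1$, and $\dim_{\mathcal H}\Sigma(u)\le N-2$. If $N=2$, then $\Sigma(u)$ is discrete.

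The endpoint regularity $C^{1,\alpha}$ is known for minimizers [GG], and was anticipated for good solutions in [ST2, Remark 1.3]. Dimension bounds for exponents in $[1,2)$ are in [ST1, STo]. In that range, [ST1] conjectures rectifiability of the singular set, and shows that neither the vanishing order nor the frequency controls the nodal volume.

To my knowledge, the bounds of [ST2] are the best available for $0<q<1$. For $N\ge3$ they do not give finiteness of $\mathcal H^{N-1}(Z)$ or of $\mathcal H^{N-2}(\Sigma)$, even locally. The linear theory does not apply, because the potential $|u|^{q-2}$ is not locally integrable.

### New results

All constants may depend on $N,q,\lambda_\pm$. Any further dependence is indicated.

**Theorem A (sharp nodal volume).** Let $u\not\equiv0$ be a solution in $B_1$ with $|u|\le\Lambda$. Then, with $C=C(\Lambda)$,
$$C^{-1}\|u\|_{L^q(B_{1/2})}^{-\frac{2-q}2}\ \le\ 1+\mathcal H^{N-1}\big(Z(u)\cap B_{1/2}\big)\ \le\ C\|u\|_{L^q(B_{1/2})}^{-\frac{2-q}2}.$$

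For $a>0$, let $\mathcal S(\Lambda,a)$ be the set of solutions in $B_1$ with $|u|\le\Lambda$ and $\int_{B_{1/2}}|u|^q\ge a$. For $r\geq0$ put
$$\Sigma_r=\Sigma_r(u)=\{x\in\overline B_{1/2}:\ |u(x)|\le r^\gamma,\ |\nabla u(x)|\le r^\alpha\}.$$
Thus $\Sigma_0=\Sigma(u)\cap\overline B_{1/2}$. We write $B_r(E)$ for the $r$-neighbourhood of $E$.

**Theorem B (singular set).** If $u\in\mathcal S(\Lambda,a)$, then for all $x$ and $0<r\le1$,
$$|B_r(\Sigma_r)|\le Cr^2,\qquad \mathcal H^{N-2}(\Sigma_0\cap B_r(x))\le Cr^{N-2},\qquad C=C(\Lambda,a).$$
For every nontrivial solution in a connected open set, $\Sigma(u)$ is countably $(N-2)$-rectifiable and has locally finite $\mathcal H^{N-2}$ measure.

**Theorem C (optimal regularity).** Every solution belongs to $C^{1,\alpha}_{\rm loc}$. If $u$ is nontrivial and $\Omega$ is connected, then $f(u)\in L^p_{\rm loc}$ and $u\in W^{2,p}_{\rm loc}$ for $1\le p<1/(1-q)$, and $-\Delta u=f(u)$ in distributions on all of $\Omega$.

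The exponents in Theorems B and C cannot be improved. Planar solutions with a singular point exist [ST2, Theorem 6.1], and adding dummy variables gives $\mathcal H^{N-2}(\Sigma)>0$. At singular points $u$ vanishes to order exactly $\gamma$. Near regular nodal points $f(u)\notin L^{1/(1-q)}$.

For nonlinear eigenfunctions, Theorem A takes the form of Yau's conjecture, which Donnelly and Fefferman [DF] proved for linear eigenfunctions of analytic metrics.

**Corollary D.** Let $\varphi$ be a solution of $-\Delta\varphi=\lambda|\varphi|^{q-2}\varphi$ on a flat torus $\mathbb T$, with $\lambda>0$ and $\|\varphi\|_{L^q}=1$. Then
$$C^{-1}\sqrt\lambda\le1+\mathcal H^{N-1}(Z(\varphi))\le C\sqrt\lambda,$$
where $C$ depends only on $\mathbb T$ and $q$.

### Method

The main point is the upper bound in Theorem A. Where $u$ has amplitude $R^\gamma$, it oscillates at wavelength $R$, so the nodal volume is comparable to $\int R^{-1}$. We average $|\nabla u|^2$ at this variable scale and obtain a weight $w\lesssim R^\kappa$. This weight is an exact adjoint solution of a nondivergence elliptic operator of a special form. By duality, a bound for $\int w^{-1/\kappa}$ follows from a $W^{2,\varepsilon}$ estimate with the specific exponent $\varepsilon=1/(1+\kappa)$. We prove that estimate in every dimension.

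Theorem B follows the method of Naber and Valtorta [NV]. It does not use uniqueness of blow-ups, which we do not address.

### Basic identities

Solutions are preserved by $C^1_{\rm loc}$ limits and by the rescalings $u_{x,r}(y)=r^{-\gamma}u(x+ry)$. Testing (1.1) with $\phi\,\operatorname{sgn}(u)(|u|-\varepsilon)^+$ and letting $\varepsilon\to0$ gives, in distributions,
$$\Delta(u^2/2)=|\nabla u|^2-qF(u).\tag{1.3}$$
Take $Y=\nabla\psi$ in (1.2) and eliminate $F$ using (1.3). Since $\frac1q-\frac12=\frac1\kappa$, we obtain
$$\int T:\nabla^2\psi=\frac\gamma2\int u^2\Delta^2\psi,\qquad T:=|\nabla u|^2I+\kappa\,\nabla u\otimes\nabla u,\quad\psi\in C^4_c.\tag{1.4}$$

The Weiss functional is
$$W(x,r)=r^{-N-\kappa}\Big(\int_{B_r(x)}(|\nabla u|^2-2F(u))-\frac\gamma r\int_{\partial B_r(x)}u^2\Big).$$
Radial fields in (1.2) give the Pohozaev identity
$$r\int_{\partial B_r}\big(|\nabla u|^2-2F-2(\partial_\nu u)^2\big)=\int_{B_r}\big((N-2)|\nabla u|^2-2NF\big).$$
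Together with (1.3), this yields, as in [ST2, §4.2],
$$\partial_rW(x,r)=2r^{-N-2\gamma}\int_{\partial B_r(x)}\big((z-x)\cdot\nabla u-\gamma u\big)^2,\tag{1.5}$$
$$r^{N+\kappa}W(x,r)=-(2-q)\int_{B_r(x)}F(u)+\int_{\partial B_r(x)}\Big(u\,\partial_\nu u-\frac\gamma ru^2\Big).\tag{1.6}$$

## 2. The $C^{1,\alpha}$ estimate

The next lemma uses the Ishii–Lions method [IL] and ideas of Imbert and Silvestre [IS].

**Lemma 2.1.** Let $u_n\in C^1(B_1)$ satisfy $-\Delta u_n=\varepsilon_nf(u_n)$ in $\{u_n\neq0\}$, with $\varepsilon_n\to0^+$. Let $l_n$ be affine functions with $|u_n-l_n|\le1$. Then a subsequence of $w_n=u_n-l_n$ converges uniformly in $B_{1/2}$ to a harmonic function.

*Proof.* Put $b_n=\nabla l_n$ and $M_n=1+|b_n|$. If $|l_n(0)|\ge M_n+1$ along a subsequence, then $|u_n|\ge1$ and $|\Delta w_n|\le C\varepsilon_n$, and we are done. So assume $|u_n|\le3M_n$. Define
$$d_n=\sqrt{\varepsilon_n}\,M_n^{-1-q},\qquad \overline v_n=u_n+d_n(u_n^+)^{1+q},\qquad \underline v_n=u_n-d_n(u_n^-)^{1+q}.$$
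These $C^1$ functions differ from $u_n$ by at most $9\sqrt{\varepsilon_n}$. For large $n$, their gradients equal $\nabla u_n$ times a factor in $[1,2]$.

We have $\Delta\overline v_n>0$ in $\{u_n<0\}$. In $\{u_n>0\}$,
$$\Delta\overline v_n\ge u_n^{q-1}\big(q(1+q)d_n|\nabla u_n|^2-2\lambda_+\varepsilon_n\big).$$
Where $\nabla u_n\ne0$, the set $\{u_n=0\}$ is a $C^1$ hypersurface. Such a hypersurface is removable for differential inequalities $\Delta v\ge g\in L^1_{\rm loc}$ with $v\in C^1$, since the boundary terms from its two sides cancel. Hence, with $\sigma_n=C\varepsilon_n^{1/4}$,
$$\overline v_n\text{ is subharmonic in }\{|\nabla\overline v_n|>\sigma_nM_n\}.\tag{2.1}$$
Likewise $\underline v_n$ is superharmonic in $\{|\nabla\underline v_n|>\sigma_nM_n\}$.

*Compactness.* Let $L_0=128N$. Take $L=L_0$ if $|b_n|\ge4L_0$, and $L=32L_0$ otherwise. In both cases
$$|b_n+\xi|\ge M_n/4\quad\text{whenever } L/4\le|\xi|\le2L.$$
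Fix $x_0\in\overline B_{1/2}$ and put $\omega(t)=t-t^2/2$. For $x,y\in\overline B_{1/4}(x_0)$ consider
$$\Psi(x,y)=(\overline v_n-l_n)(x)-(\underline v_n-l_n)(y)-L\omega(|x-y|)-64\big(|x-x_0|^2+|y-x_0|^2\big).$$

Suppose $\max\Psi>18\sqrt{\varepsilon_n}$. Then the maximum is attained at interior points $x\ne y$. Both $\nabla\overline v_n(x)$ and $\nabla\underline v_n(y)$ have the form $b_n+\xi$ with $L/4\le|\xi|\le2L$. Let $e=(x-y)/|x-y|$, and let $O$ be the reflection across $e^\perp$. For small $z$,
$$|x+z-y-Oz|=|x-y|+2z\cdot e.$$
So for large $n$, (2.1) shows that $z\mapsto\Psi(x+z,y+Oz)$ has Laplacian at least $4L-256N>0$ near its maximum point $0$. This is impossible.

Thus $\Psi\le18\sqrt{\varepsilon_n}$. Taking $y=x_0$ gives
$$w_n(x)-w_n(x_0)\le C|x-x_0|+18\sqrt{\varepsilon_n}.$$
Hence a subsequence converges uniformly on $\overline B_{1/2}$ to a Lipschitz function $w$.

*Harmonicity.* Let $P$ be a quadratic polynomial with $\Delta P<0$, and suppose $w-P$ has a local maximum at $x$. After adding a small multiple of $|\cdot-x|^2$ to $P$, the functions $\overline v_n-l_n-P$ have local maxima at points $x_n\to x$. By (2.1), $|b_n+\nabla P(x_n)|\le\sigma_nM_n$. Therefore $b=\lim b_n$ exists and $\nabla P(x)=-b$.

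If $w$ is not subharmonic, there is such a $P$ with invertible Hessian for which $w-P$ has a strict local maximum at some $\bar x$. For small $\xi$, the function $w-P-\xi\cdot x$ has a local maximum at a nearby point $x_\xi$. By the previous paragraph, $\nabla P(x_\xi)+\xi=-b$. So the points $x_\xi=\bar x-(\nabla^2P)^{-1}\xi$ fill a neighbourhood of $\bar x$, and $\nabla w=-b$ almost everywhere in it. Then $w-P$ is strictly subharmonic near $\bar x$, a contradiction. Superharmonicity is proved symmetrically. ∎

**Proposition 2.2.** A bounded solution in $B_1$ satisfies $\|u\|_{C^{1,\alpha}(B_s)}\le C(s)(1+\|u\|_\infty)$ for every $s<1$.

*Proof.* For $x\in B_s$ let
$$E(r)=r^{-\gamma}\inf_{l\text{ affine}}\|u-l\|_{L^\infty(B_r(x))}.$$
A harmonic function bounded by $1$ in $B_{1/2}$ is within $C_N\vartheta^2$ of an affine function on $B_\vartheta$, for $\vartheta<1/4$. Since $\gamma<2$, we can fix $\vartheta$ with $C_N\vartheta^2\le\vartheta^\gamma/2$.

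The function $u_{x,r}/E(r)$ solves the equation of Lemma 2.1 with $\varepsilon=E(r)^{q-2}$. So there is $E_0$ such that $E(r)\ge E_0$ implies $E(\vartheta r)\le E(r)$. If $E(r)<E_0$, then $E(\vartheta r)\le\vartheta^{-\gamma}E_0$. Hence $E(r)\le C(s)(1+\|u\|_\infty)$ for all $r\le1-s$. Campanato's characterization of $C^{1,\alpha}$ concludes the proof. ∎

## 3. Doubling and nondegeneracy

The doubling constant in (a) below does not depend on any lower bound for $u$. Part (c) is in [ST2]; we reprove it along the way.

**Lemma 3.1.** Let $u$ be a solution in $B_1$ with $|u|\le\Lambda$, and let $m(s)=\int_{B_s}|u|^q$.

(a) For $0<r<\bar s<1$, we have $m(\bar s)\le C(\Lambda,r,\bar s)\,m(r)$.

(b) There are $C,c,\varepsilon_0>0$, depending on $\Lambda$, such that $W(0,\frac12)\ge-Cm(\frac12)$, and $W(0,\frac14)\le-cm(\frac12)$ whenever $m(\frac12)\le\varepsilon_0$.

(c) A solution in a connected open set that vanishes on a ball vanishes identically.

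*Proof. Step 1: (a) for small solutions.* Let $s_0=(1+\bar s)/2$ and $r\le s\le s_0$. By Proposition 2.2, $u$ is uniformly Lipschitz in $B_{s_0}$. Hence
$$\sup_{B_s}|u|^{N+q}\le Cm(s),\qquad \int_{B_s}u^2\le Cm(s)^{1+\theta},\qquad\theta=\frac{2-q}{N+q}.\tag{3.1}$$

Let $g=(s^2-|x|^2)^+$ and $\psi=g^j$. Then
$$T:\nabla^2\psi\ge g^{j-2}|\nabla u|^2\big(4j(j-1)|x|^2-2j(N+\kappa)\big).$$
Fix $j\ge6$ so large that the bracket is at least $1$ for $|x|\ge r/2$. By (1.4),
$$\int g^{j-2}|\nabla u|^2\le C\int_{B_{r/2}}|\nabla u|^2+C\int_{B_s}u^2.$$
Now test (1.3) with $g^{j-2}$, and with a cutoff between $B_{r/2}$ and $B_r$. This gives
$$m(s')\le C(s-s')^{-j}\big(m(r)+m(s)^{1+\theta}\big),\qquad r\le s'<s\le s_0.\tag{3.2}$$

Put $s_*=(\bar s+s_0)/2$ and $s_i=s_*+2^{-i}(s_0-s_*)$. Suppose $m(s_*)^{1+\theta}>m(r)$. Then (3.2) gives $m(s_{i+1})\le C2^{ij}m(s_i)^{1+\theta}$. If $m(s_0)$ is small enough, De Giorgi's iteration gives $m(s_i)\to0$, a contradiction. So $m(s_*)^{1+\theta}\le m(r)$, and one more use of (3.2) gives $m(\bar s)\le Cm(r)$.

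*Step 2: the Weiss functional.* By (1.3), $\int_{B_{1/2}}|\nabla u|^2\le Cm(3/4)$. Integrate (1.6) over radii in $(\frac14,\frac12)$, and use (3.1), Cauchy–Schwarz and the monotonicity of $W$. We obtain
$$W(0,\tfrac12)\ge-Cm(\tfrac34),\qquad W(0,\tfrac14)\le-cm(\tfrac14)+Cm(\tfrac34)^{1+\theta/2}.\tag{3.3}$$
By Step 1 it follows that
$$W(0,\tfrac14)\le-cm(\tfrac34)\quad\text{if }m(\tfrac78)\text{ is small}.\tag{3.4}$$

*Step 3: (c).* Let $U$ be the interior of $Z(u)$, and suppose $x$ is a point of $\partial U$ inside the domain. For $y\in U$, monotonicity gives $W(y,\cdot)\ge0$. By continuity, $W(x,\cdot)\ge0$.

Since $x\in\Sigma(u)$, Proposition 2.2 gives a $C^1_{\rm loc}$ limit $v$ of $u_{x,t_n}$ for some $t_n\to0$. Its Weiss functional at $0$ is the constant $W(x,0+)\ge0$. So $v$ is $\gamma$-homogeneous by (1.5), and $v\equiv0$ by (1.6). Hence (3.4) applies to $u_{x,t_n}$ for large $n$. As $W(x,t_n/4)\geq0$, it forces $u\equiv0$ near $x$. This contradicts $x\notin U$.

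*Step 4.* If $m(s_0)$ exceeds the threshold in Step 1, then compactness and (c) give $m(r)\ge c>0$. This completes (a). Part (b) follows from (a), (3.3) and (3.4). ∎

Applying (a) along a chain of balls gives, for $B_r(x)\Subset B_1$,
$$C^{-1}\int_{B_{1/2}}|u|^q\le\int_{B_r(x)}|u|^q\le C\int_{B_{1/2}}|u|^q.\tag{3.5}$$
Here $C$ depends on $\Lambda$ and on lower bounds for $r$ and $1-|x|-r$.

**Lemma 3.2.** Put $M(t)=\int_{B_{1/2}}|u_{x,t}|^q$. Suppose $u$ is a solution in $B_{t_0}(x)$, $0<t\le t_0$, and $\sup_{B_s(x)}|u|\le\Lambda s^\gamma$ for all $s\in[t,t_0]$. Then $M(t)\ge c(\Lambda)M(t_0)$.

*Proof.* Since $M(t_0)\le C$, we may assume $M(t)\le\varepsilon_0$. Let $t_1\in[t,t_0]$ be maximal with $M(t_1)\le\varepsilon_0$. Then $M(t_1)\ge\min\{\varepsilon_0,M(t_0)\}\geq cM(t_0)$. If $t\ge t_1/2$, apply Lemma 3.1(a) to $u_{x,t_1}$. Otherwise Lemma 3.1(b) gives
$$-CM(t)\le W(x,t/2)\le W(x,t_1/4)\le-cM(t_1).\qquad∎$$

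We record two facts for the next section.

**(F1)** Let $u_n\in\mathcal S(\Lambda,a)$, let $t_n,\eta_n\to0$, and let $x_n\in\Sigma_{\eta_nt_n}(u_n)$. Then a subsequence of $(u_n)_{x_n,t_n}$ converges in $C^1_{\rm loc}(\mathbb R^N)$ to a solution $v$ with $0\in\Sigma(v)$ and $v\not\equiv0$ in $B_1$.

This follows from Proposition 2.2, Lemma 3.2 with $t_0=1/4$, and (3.5).

**(F2)** A solution $v$ in $B_1$ that depends on one variable and has $0\in\Sigma(v)$ vanishes identically.

Indeed, (1.2) says that $\frac12(v')^2+F(v)$ is constant.

## 4. The singular set

It suffices to prove Theorem B for $N\ge3$. For $N=2$, add a dummy variable and cover $\overline B_{1/2}\times[0,1]$ by finitely many small balls, using (3.5). The resulting volume bound also bounds the cardinality of $\Sigma_0$.

Set $k=N-2$. For a measure $\nu$, define
$$\beta_\nu(x,t)^2=\inf_Vt^{-k-2}\int_{B_t(x)}\operatorname{dist}(y,V)^2\,d\nu(y),$$
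where $V$ ranges over affine $k$-planes. We use two known theorems.

**(R1)** ([NV, Theorem 3.4], in the form of [Mi, Theorem 1.1].) Let $\nu=\sum t_i^k\delta_{y_i}$, where the balls $B_{t_i}(y_i)\subset B_{2s}(x)$ are disjoint. Suppose that
$$\int_{B_\tau(z)}\int_0^\tau\beta_\nu(y,t)^2\,\frac{dt}t\,d\nu(y)\le\tau^k$$
for all $B_\tau(z)\subset B_{2s}(x)$. Then $\nu(B_s(x))\le C_1(N)s^k$.

**(R2)** ([AT, Corollary 1.3].) Let $E$ be measurable with $\mathcal H^k(E)<\infty$, and let $\nu=\mathcal H^k|_E$. If $\int_0^1\beta_\nu(y,t)^2\,dt/t<\infty$ for $\nu$-almost every $y$, then $E$ is $k$-rectifiable.

In this section $u\in\mathcal S(\Lambda,a)$. Constants may depend on $\Lambda$ and $a$, except those written $C_N,C_1,C_2$. Define
$$\Phi(y,t)=\frac12\int_0^1s^{N+2\gamma-1}W(y,st)\,ds,$$
$$D(y,t)=t^{-N-2\gamma}\int_{B_t(y)}\big((z-y)\cdot\nabla u-\gamma u\big)^2dz.$$
By (1.5), $t\,\partial_t\Phi=D$. With $v=u_{y,t}$, Fubini's theorem gives
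$$\Phi(y,t)=\frac12\int_{B_1}\Big(\frac{1-|z|^2}2\big(|\nabla v|^2-2F(v)\big)-\gamma v^2\Big)dz.$$
So $\Phi$ is scale invariant and continuous under $C^1$ convergence. By Proposition 2.2,
$$|\Phi(y,t)|\le C_0\qquad\text{for } y\in\Sigma_t,\ 0<t\le1/4.\tag{4.1}$$

**Lemma 4.1.** There is $\eta_0\in(0,1/100)$ such that, for $t\le\eta_0$, $x\in\Sigma_{\eta_0t}$ and every finite measure $\nu$,
$$\beta_\nu(x,t)^2\le Ct^{-k}\int_{B_t(x)}D(y,2t)\,d\nu(y).$$

*Proof.* Let $v=u_{x,t}$. By (F1) and (F2), if $\eta_0$ is small, then
$$\int_{B_1}\sum_{i=1}^{N-1}(\partial_{e_i}v)^2\ge\eta_0\quad\text{for all orthonormal }e_1,\dots,e_{N-1}.$$
Rescale and normalize so that $\nu$ is a probability measure on $B_1$. Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of its covariance matrix, with orthonormal eigenvectors $e_i$. Then $\beta_\nu(0,1)^2\le2\mu_{N-1}$.

For fixed $z$, the affine function $y\mapsto(z-y)\cdot\nabla v(z)-\gamma v(z)$ has variance $\sum_i\mu_i(\partial_{e_i}v(z))^2$. Therefore
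$$\mu_{N-1}\sum_{i=1}^{N-1}(\partial_{e_i}v(z))^2\le\int\big((z-y)\cdot\nabla v(z)-\gamma v(z)\big)^2d\nu(y).$$
Integrate over $z\in B_1\subset B_2(y)$. ∎

**Lemma 4.2.** There is $\delta_1>0$ with the following property. Let $R\le\eta_0/2$. Let $B_{t_i}(y_i)$ be finitely many disjoint balls with
$$t_i\le R,\qquad y_i\in\Sigma_{\eta_0t_i}\cap B_R(x),\qquad\Phi(y_i,4R)-\Phi(y_i,t_i)\le\delta_1.$$
Then $\sum t_i^k\le C_1R^k$.

*Proof.* Let $\nu_s=\sum_{t_i\le s}t_i^k\delta_{y_i}$. We show that $\nu_s(B_s(z))\le C_1s^k$ for all $z$ and $s\le R$. This is trivial for $s<\min t_i$. Assume it holds for all radii up to $s/2$.

Put $\nu=\nu_s$ and $\nu^t=\nu_{\min\{s,t\}}$. Then
$$\nu^t(B_{2t}(z))\le C_2t^k\qquad\text{for all }z\text{ and }t\le2s.$$
For the atoms with $t_i\le s/2$ this follows from the inductive hypothesis by covering. The remaining atoms in such a ball are boundedly many, by disjointness.

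If $\beta_\nu(y_i,t)\ne0$, then $B_t(y_i)$ contains another centre. By disjointness, every centre $y_j$ in that ball then has $t_j<t$. So for $\tau\le2s$, Lemma 4.1 and Fubini's theorem give
$$\begin{aligned}\int_{B_\tau(z)}\int_0^\tau\beta_\nu^2\,\frac{dt}t\,d\nu
&\le C\int_0^\tau\int_{B_\tau(z)}t^{-k}\int_{B_t(y)}D(y',2t)\,d\nu^t(y')\,d\nu^t(y)\,\frac{dt}t\\
&\le CC_2\int_0^\tau\int_{B_{2\tau}(z)}D(y',2t)\,d\nu^t(y')\,\frac{dt}t\ \le\ CC_2^2\delta_1\tau^k.\end{aligned}$$
The last step uses $\int_{t_i}^{2R}D(y_i,2t)\,dt/t\le\delta_1$. Choose $\delta_1=(CC_2^2)^{-1}$. Now (R1), applied to the atoms of $\nu$ in any ball of radius $s$, closes the induction. ∎

**Lemma 4.3.** Given $\rho\in(0,1/4)$, there is $\delta\in(0,\eta_0/10)$ with the following property. Let $t\le\delta$, $z\in\Sigma_{\delta t}$ and $E\in\mathbb R$. Let $H\subset B_t(z)$ satisfy
$$E-\delta\le\Phi(y,t)\le\Phi(y,4t)\le E\qquad\text{for all } y\in H.$$
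If $H$ is not contained in the $\rho t$-neighbourhood of an affine $(k-1)$-plane, then $\Phi(z,t/10)\ge E-\delta_1$.

*Proof.* Suppose this fails along a sequence $\delta\to0$. Choose $k+1$ points of $H$, each at distance at least $\rho t$ from the affine span of the previous ones. Rescale and use (F1). In the limit we obtain a nontrivial entire solution $v$ with $0\in\Sigma(v)$, a number $E$, and affinely independent points $y_0,\dots,y_k\in\overline B_1$ such that
$$\Phi_v(y_i,1)=\Phi_v(y_i,4)=E,\qquad\Phi_v(0,1/10)\le E-\delta_1.$$
Hence
$$(x-y_i)\cdot\nabla v=\gamma v\quad\text{in }B_4(y_i)\supset B_3,\tag{4.2}$$
and $\Phi_v(y_i,\cdot)\equiv E$ on $(0,4]$. Subtracting these equations shows that, in $B_3$, $v$ is invariant along the affine span $V$ of the $y_i$.

If $0\in V$, then $\Phi_v(0,1/10)=\Phi_v(y_0,1/10)=E$, a contradiction.

If $0\notin V$, the $N-1$ vectors $y_i$ are linearly independent. By (4.2), $(sx-y_i)\cdot\nabla v_{0,s}=s\gamma v_{0,s}$. Letting $s\to0$, we see that a blow-up of $v$ at $0$ is invariant in all the directions $y_i$. This contradicts (F1) and (F2). ∎

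**Proof of Theorem B.** We will choose $\rho=\rho(N)$ below, and take $\delta$ from Lemma 4.3. Fix $r\le\delta$ and an $r$-separated set $X\subset\Sigma_{\delta r}$. Let $Q(E)$ be the least nonnegative constant such that
$$\#Y\le Q(E)(R/r)^k$$
whenever $R\in[r,\delta]$, the set $Y\subset X$ lies in a ball of radius $R$, and $\Phi(\cdot,4R)\le E$ on $Y$. This constant is finite because $X$ is finite. By (4.1), it vanishes for $E<-C_0$.

Fix such $Y$ and $R$. For $z\in Y$ and $t\le R$, put
$$H(z,t)=\{y\in Y\cap B_t(z):\Phi(y,4\rho t)>E-\delta\}.$$
Let $t(z)$ be the largest $t\in\{R,R/2,R/4,\dots\}$ such that either $\rho t<r$, or $H(z,t)$ lies in the $\rho t$-neighbourhood of a $(k-1)$-plane. Then $t(z)\ge r$. If $t(z)<R$, Lemma 4.3 at scale $2t(z)$ gives
$$\Phi(z,t(z)/5)\ge E-\delta_1.$$

By Vitali's lemma, choose $z_i\in Y$, with $t_i=t(z_i)$, so that the balls $B_{t_i/5}(z_i)$ are disjoint and the balls $B_{t_i}(z_i)$ cover $Y$. At most $6^N$ of them have $t_i=R$, and Lemma 4.2 applies to the others. Thus $\sum t_i^k\le C_NR^k$.

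If $\rho t_i<r$, then $B_{t_i}(z_i)$ contains at most $C_N\rho^{-N}$ points of $X$. Otherwise, cover $H(z_i,t_i)$ by $C_N\rho^{1-k}$ balls of radius $\rho t_i$. Cover the rest of $Y\cap B_{t_i}(z_i)$, on which $\Phi(\cdot,4\rho t_i)\le E-\delta$, by $C_N\rho^{-N}$ such balls. Apply the definition of $Q$ to each piece and sum over $i$. This gives
$$Q(E)\le C_N\big(\rho^{-N}+\rho\,Q(E)+\rho^{-2}Q(E-\delta)\big).$$
Choose $\rho$ with $C_N\rho\le1/2$. Then $Q(E)\le C(1+Q(E-\delta))$, and finitely many iterations give $Q(C_0)\le C$.

Taking $X$ maximal in $\Sigma_{\delta r}\cap B_R(x)$, we see that this set is covered by $C(R/r)^k$ balls of radius $r$, for $r\le R\le\delta$. Both estimates of Theorem B follow.

Finally let $\nu=\mathcal H^k|_{\Sigma_0}$. By Lemma 4.1, the bound $\nu(B_t(y))\le Ct^k$, and (4.1),
$$\int\!\!\int_0^\delta\beta_\nu(y,t)^2\,\frac{dt}t\,d\nu\le C\int\!\!\int_0^\delta D(y,2t)\,\frac{dt}t\,d\nu<\infty.$$
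So $\Sigma_0$ is rectifiable by (R2). The assertion for general domains follows by rescaling and Lemma 3.1(c). ∎

The next lemma gives nodal bounds in a compact class. Its proof also completes Theorem C.

**Lemma 4.4.** If $u\in\mathcal S(\Lambda,a)$, then $\mathcal H^{N-1}(Z\cap B_{1/2})\le C(\Lambda,a)$. If moreover $u$ has a zero in $\overline B_{1/4}$, then $\mathcal H^{N-1}(Z\cap B_{1/2})\ge c(\Lambda,a)>0$.

**Proof of Lemma 4.4 and Theorem C.** By Proposition 2.2, $\Sigma_s=\overline B_{1/2}$ for $s\ge C$. Let $0\le\tau\le1$, and let $s$ be dyadic with $\tau^{1/\gamma}\le s\le C$. On the set $\{|u|\le\tau\}\cap(\Sigma_{2s}\setminus\Sigma_s)$ we have $|\nabla u|>s^\alpha$. By Theorem B, this set is covered by $Cs^{2-N}$ balls $B_{cs}(x)$ centred in it.

For $c$ small, Proposition 2.2 gives $|\nabla u-\nabla u(x)|\le\frac12|\nabla u(x)|$ in each ball. There, $Z$ lies in a uniformly Lipschitz graph and has measure at most $Cs^{N-1}$, while $\{|u|\le\tau\}$ has volume at most $C\tau s^{N-1-\alpha}$. Summing over $s$, and using $\mathcal H^{N-1}(\Sigma_0)=0$, we get
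$$\mathcal H^{N-1}(Z\cap B_{1/2})\le C\sum_s s\le C,$$
$$|\{|u|\le\tau\}\cap B_{1/2}|\le C\tau^{2/\gamma}+C\tau\sum_s s^{1-\alpha}\le C\tau.$$

The second bound gives $f(u)\in L^p(B_{1/2})$ for $p<1/(1-q)$. The equation holds across $Z\setminus\Sigma$ by the removability noted in Lemma 2.1. It holds across $\Sigma_0$ because $\nabla u$ is bounded and, by Theorem B, a cutoff $\chi_s$ around $\Sigma_0$ at scale $s$ has $\int|\nabla\chi_s|\le Cs$. Calderón–Zygmund estimates and Proposition 2.2 now prove Theorem C.

Suppose the lower bound fails along a sequence $u_n$. A subsequence converges in $C^1_{\rm loc}$ to some $v\in\mathcal S(\Lambda,a)$ with a zero in $\overline B_{1/4}$. If $v\ge0$ in $B_{1/2}$, then $v$ is superharmonic there by Theorem C, and so vanishes there. This is impossible, and the same applies to $v\le0$.

So there are two balls of equal radius in $B_{1/2}$ on which $u_n$ has opposite signs, for all large $n$. Every segment joining corresponding points of these balls meets $Z(u_n)$. Projecting along these parallel segments bounds $\mathcal H^{N-1}(Z(u_n)\cap B_{1/2})$ from below, a contradiction. ∎

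## 5. Negative powers of adjoint solutions

Put $K=1+\kappa\in(1,3)$ and $\varepsilon=1/K$.

We need a $W^{2,\varepsilon}$ estimate of the type introduced by Lin [Li], with this particular exponent. We use contact sets of paraboloids (see [Mo]) and integrate over all openings. Nascimento and Teixeira [NT] introduced a method with a continuum of openings to find the sharp planar exponent for Pucci supersolutions. In our setting only the least eigenvalue carries extra weight, which allows an exponent independent of $N$.

**Lemma 5.1.** There are $K'>K$ and $C$ with the following property. Let $\psi\in C^2(\overline B_1)$, and let $-b(x)$ be the least eigenvalue of $\nabla^2\psi(x)$. Suppose that
$$b\ge0,\qquad\Delta\psi\le(K'-1)b\ \text{ in }B_1,\qquad|\nabla\psi|\le G\ \text{ on }\partial B_1,$$
with $G>0$. Then $\int_{B_1}b^\varepsilon\le CG^\varepsilon$.

*Proof.* Normalize $G=1$. Let $A_t$ be the set of $x\in B_1$ such that
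$$\psi(z)\ge\psi(x)+\nabla\psi(x)\cdot(z-x)-\frac{|z-x|^2}{2t}\quad\text{for all }z\in\overline B_1.$$
Let $\tau(x)=\max\{t\le1:x\in A_t\}$. Then $\inf\tau>0$ and $\tau b\le1$. Also $A_t=\{\tau\ge t\}$ for $t\le1$.

If $|y|<1-t$, the function $\psi+|\cdot-y|^2/(2t)$ has positive outer normal derivative on $\partial B_1$. So its minimum is attained at an interior point $x$. This point lies in $A_t$, and $y=x+t\nabla\psi(x)$.

On $A_t$ we have $I+t\nabla^2\psi\ge0$. The eigenvalues of $\nabla^2\psi$ other than $-b$ have sum at most $K'b$. Using $1+s\le e^s$ for these, we get
$$\det(I+t\nabla^2\psi)\le P(tb),\qquad P(s):=(1-s)e^{K's}.$$
The area formula gives $|B_{1-t}|\le\int_{A_t}P(tb)$. Hence
$$\int_{B_1}\big(\mathbf 1_{\{t\le\tau\}}P(tb)-1\big)\,dx\ge-N|B_1|\,t.$$
Multiply by $t^{-1-\varepsilon}$ and integrate over $0<t<1$. We obtain
$$\int_{B_1}\Big(\int_0^\tau\frac{P(tb)-1}{t^{1+\varepsilon}}\,dt-\frac{\tau^{-\varepsilon}}\varepsilon\Big)dx\ge-C.\tag{5.1}$$

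Where $b=0$, the integrand is negative. Where $b>0$, it equals $b^\varepsilon J(\tau b)$, with
$$J(s)=\int_0^s\frac{P(t)-1}{t^{1+\varepsilon}}\,dt-\frac{s^{-\varepsilon}}\varepsilon.$$
Since $J'(s)=P(s)s^{-1-\varepsilon}\ge0$ on $(0,1]$, (5.1) implies $J(1)\int b^\varepsilon\ge-C$. It remains to show that $J(1)<0$. By continuity in $K'$, it suffices to check this for $K'=K$.

Expanding the exponential gives
$$J(1)=\sum_{n\ge0}\frac{K^n}{n!\,(n-\varepsilon)(n+1-\varepsilon)}.$$
Since $\varepsilon=1/K$, the first two terms add up to $-K/(2-\varepsilon)$. Thus
$$J(1)=\frac K{2-\varepsilon}\Big(-1+\sum_{n\ge2}c_n(K)\Big),\qquad c_n(K)=\frac1{n!}\cdot\frac{2K-1}{nK-1}\cdot\frac{K^n}{(n+1)K-1}.$$
For $n\ge2$, both fractions involving $K$ are nondecreasing in $K\ge1$. So
$$c_n(K)\le c_n:=c_n(3)=\frac{5\cdot3^n}{n!\,(3n-1)(3n+2)}.$$
For $n\ge5$,
$$\frac{c_{n+1}}{c_n}=\frac{3(3n-1)}{(n+1)(3n+5)}\le\frac7{20},$$
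because this inequality is equivalent to $(n-5)(21n-19)\ge0$. Therefore
$$\sum_{n\ge2}c_n\le\frac9{16}+\frac{45}{176}+\frac{135}{1232}+\frac{20}{13}\cdot\frac{81}{1904}<0.5625+0.2557+0.1096+0.0655=0.9933.$$
Hence $J(1)<0$. ∎

The link between adjoint solutions and second derivative estimates goes back to [FS, Li]. We use it to deduce an estimate for the former from the latter.

**Proposition 5.2.** There are $\delta_0>0$ and $C$ with the following property. Let $w>0$ and the symmetric matrix field $A$ be smooth on $\overline B_1$. Assume that:

1. at each point, $|A-I-\kappa\Pi|\le\delta_0$ for some symmetric $\Pi\ge0$ with $\operatorname{tr}\Pi=1$;
2. $\int w\,A:\nabla^2\phi=0$ for all $\phi\in C_c^\infty(B_1)$.

Then
$$\int_{B_{1/2}}w^{-1/\kappa}\le C\Big(\int_{B_1}w\Big)^{-1/\kappa}.$$

*Proof.* Take $\delta_0\le1/2$, so that $\frac12I\le A\le4I$, and let $L=A:\nabla^2$. Choose $\chi\in C_c^\infty(B_{5/8})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Put
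$$g=\chi w^{-K/\kappa},\qquad \mathcal I=\int wg=\int\chi w^{-1/\kappa}\le\int g^\varepsilon.$$
Let $\psi\in C^\infty(\overline B_1)$ solve $-L\psi=g$ with zero boundary values. Let $h=\min_{\partial B_{3/4}}\psi>0$.

The Krylov–Safonov Harnack inequality [GT, Corollary 9.25], applied in $B_1\setminus\overline B_{5/8}$, gives $\psi\le Ch$ on $\partial B_{3/4}$. In $B_1\setminus B_{3/4}$, compare $\psi$ with multiples of the supersolution $1-|x|^2$ and of the subsolution $|x|^{-p}-1$, with $p$ large. In $B_{3/4}$, use the minimum principle. We obtain
$$|\nabla\psi|\le Ch\ \text{ on }\partial B_1,\qquad\psi\ge2ch(1-|x|^2)\ \text{ in }B_1,$$
with constants depending only on $N$.

Thus $\phi=\psi-ch(1-|x|^2)$ is positive in $B_1$ and vanishes on $\partial B_1$. Let $\zeta$ be smooth and convex, vanish near $0$, and satisfy $0\le\zeta'\le1$. By assumption 2,
$$0=\int w\,L(\zeta(\phi))\ge\int w\,\zeta'(\phi)L\phi.$$
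Letting $\zeta'\to1$ on $(0,\infty)$ gives $\int wL\phi\le0$. Since $L\phi=-g+2ch\operatorname{tr}A$, this yields
$$h\int_{B_1}w\le C\mathcal I.\tag{5.2}$$

Let $-b$ be the least eigenvalue of $\nabla^2\psi$. From $L\psi\le0$ and ellipticity we get $b\ge0$ and $|\nabla^2\psi|\le C_Nb$. In particular $g\le Cb$. By assumption 1,
$$\Delta\psi\le(\kappa+C_N\delta_0)\,b.$$
So Lemma 5.1 applies if $\delta_0$ is small. Together with (5.2), it gives
$$\mathcal I\le C\int b^\varepsilon\le Ch^\varepsilon\le C\Big(\mathcal I\Big/\int_{B_1}w\Big)^{1/K}.$$
Hence $\mathcal I^\kappa\le C/\int_{B_1}w$. ∎

## 6. Proof of Theorem A

Let $u$ be a solution in $B_6$ with $|u|\le\Lambda$ and $m:=\int_{B_1}|u|^q>0$. We prove that
$$\mathcal H^{N-1}(Z\cap B_{1/4})\le Cm^{-1/\kappa},\qquad1+\mathcal H^{N-1}(Z\cap B_{1/2})\ge cm^{-1/\kappa},\tag{6.1}$$
with constants depending on $\Lambda$. Since $q/\kappa=(2-q)/2$ and $m\le C$, Theorem A follows by rescaling, a finite covering, and (3.5).

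Let $\sigma>0$ be a small constant, to be fixed depending only on $N,q,\lambda_\pm$. If $m$ is bounded below, (6.1) follows from Lemmas 3.1(a) and 4.4. So we may assume that $m$ is small in terms of $\sigma$ and $\Lambda$. By Lemma 3.1(a) and (3.1), we then have $\sigma^{-2}|u|^{1/\gamma}\le1/100$ on $\overline B_5$.

Define on $\mathbb R^N$
$$R(x)=\max_{y\in\overline B_5}\big(\sigma^{-2}|u(y)|^{1/\gamma}-|x-y|\big)^+.$$
This function is $1$-Lipschitz and satisfies
$$0\le R\le1/100,\qquad|u|\le(\sigma^2R)^\gamma\ \text{ in }B_5.\tag{6.2}$$
In particular $\{R=0\}\cap B_1\subset\Sigma(u)$, which is $\mathcal H^{N-1}$-null by Theorem B.

### Step 1. The nodal set at scale $R$

Let $x\in B_1$ with $R(x)>0$. By (6.2),
$$\sup_{B_s(x)}|u|\le(2\sigma^2s)^\gamma\le s^\gamma\qquad\text{for }R(x)\le s\le1.$$
Let $y$ attain the maximum in the definition of $R(x)$, and put $t=R(x)+|x-y|\le1/100$. Then $|u_{x,4t}|=(\sigma^2/4)^\gamma$ at a point of $\overline B_{1/4}$. By (3.1) and Lemma 3.2,
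$$v:=u_{x,R(x)}\in\mathcal S(1,a_0)\qquad\text{for some }a_0=a_0(\sigma)>0.$$

Moreover, $v$ has a zero in $B_{1/4}$. Otherwise $-\Delta|v|\ge\min\lambda_\pm$ there, so $|v(0)|\ge\min\lambda_\pm/(32N)$. For small $\sigma$ this contradicts $|v|\le(2\sigma^2)^\gamma$.

By Lemma 4.4, with constants depending on $\sigma$,
$$cR(x)^{N-1}\le\mathcal H^{N-1}\big(Z\cap B_{R(x)/2}(x)\big)\le CR(x)^{N-1},\qquad\int_{B_{R(x)/2}(x)}|u|^q\ge a_0R(x)^{N+\kappa}.\tag{6.3}$$

By Vitali's lemma, choose points $x_i\in B_{1/4}\cap\{R>0\}$, with $R_i=R(x_i)$, such that the balls $B_{R_i/10}(x_i)$ are disjoint and the balls $B_{R_i/2}(x_i)$ cover $B_{1/4}\cap\{R>0\}$. The larger balls lie in $B_{1/2}$. They have bounded overlap, because $R_i/2\le R\le3R_i/2$ on each. Hence
$$\mathcal H^{N-1}(Z\cap B_{1/4})\le C\sum R_i^{N-1}\le C\int_{B_{1/2}}R^{-1},\qquad\mathcal H^{N-1}(Z\cap B_{1/2})\ge c\sum R_i^{N-1}.\tag{6.4}$$

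### Step 2. The lower bound

The covering property gives $\sum R_i^N\ge c$, and (6.3) gives $\sum R_i^{N+\kappa}\le Cm$. By Hölder's inequality,
$$c\le\sum R_i^N\le\Big(\sum R_i^{N-1}\Big)^{\frac\kappa{1+\kappa}}\Big(\sum R_i^{N+\kappa}\Big)^{\frac1{1+\kappa}}.$$
So $\sum R_i^{N-1}\ge cm^{-1/\kappa}$. With (6.4), this proves the lower bound in (6.1).

### Step 3. An exact adjoint solution

In Steps 3 and 4, constants are independent of $\sigma$, $\Lambda$ and the parameter $\tau$ introduced now.

Fix $\tau\in(0,1/100)$. There is a smooth function $\tilde R$ with
$$c(R+\tau)\le\tilde R\le R+\tau,\qquad|\nabla^j\tilde R|\le C_j\tilde R^{1-j}.$$
For instance, take a multiple of Stein's regularized distance [St, Chapter VI, Theorem 2] to the graph of $R+\tau$ in $\mathbb R^{N+1}$, restricted to $\mathbb R^N\times\{0\}$. Put $\rho=\sigma\tilde R$. Then
$$\rho^{j-1}|\nabla^j\rho|\le C\sigma\le1/10,\qquad j=1,\dots,4.\tag{6.5}$$

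Let $\eta$ be a standard radial mollifier, supported in $\overline B_1$ and positive in $B_1$. Let $\tilde\eta(z)=\int_{|z|}^\infty s\eta(s)\,ds$, so that $\nabla\tilde\eta=-z\eta$. For $\phi\in C_c^\infty(B_1)$ define
$$S\phi(x)=\int\phi(x+\rho(x)z)\,\eta(z)\,dz.$$
Then $S\phi\in C_c^\infty(B_2)$. Differentiate twice, and use the identity
$$\int z\cdot\nabla\phi(x+\rho z)\,\eta\,dz=\rho\int\Delta\phi(x+\rho z)\,\tilde\eta\,dz.$$
Summing over repeated indices, we obtain
$$\partial_{ij}S\phi(x)=\int\mathcal K_{ij}^{kl}(x,y)\,\partial_{kl}\phi(y)\,dy,$$
where, with $\rho=\rho(x)$ and $z=(y-x)/\rho$,
$$\mathcal K_{ij}^{kl}=\rho^{-N}\Big[(\delta_{ik}+z_k\partial_i\rho)(\delta_{jl}+z_l\partial_j\rho)\,\eta(z)+\rho\,\partial_{ij}\rho\;\delta_{kl}\,\tilde\eta(z)\Big].$$

Let $p(x,y)=\rho^{-N}\eta(z)$. Both kernels are smooth and supported in $\{|x-y|\le\rho(x)\}$, where $\frac12\rho(y)\le\rho(x)\le2\rho(y)$. By (6.5),
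$$|\mathcal K_{ij}^{kl}-\delta_{ik}\delta_{jl}\,p|\le C\sigma\rho^{-N},\qquad|\Delta_x\mathcal K_{ij}^{kl}|\le C\rho^{-N-2}.\tag{6.6}$$

Insert $\psi=S\phi$ in (1.4). This gives
$$\int\mathcal A:\nabla^2\phi=0\qquad\text{for all }\phi\in C_c^\infty(B_1),\tag{6.7}$$
where $\mathcal A(y)$ is the symmetric part of the matrix with $(k,l)$ entry
$$\int\Big(T_{ij}(x)\,\mathcal K_{ij}^{kl}(x,y)-\frac\gamma2u(x)^2\,\Delta_x\mathcal K_{ii}^{kl}(x,y)\Big)dx.$$
Define also
$$w(y)=\int|\nabla u(x)|^2p(x,y)\,dx,\qquad\Pi(y)=\frac1{w(y)}\int\nabla u(x)\otimes\nabla u(x)\,p(x,y)\,dx.$$
The functions $\mathcal A$ and $w$ are smooth on $\overline B_1$. We show next that $w>0$, so that $\Pi\ge0$ and $\operatorname{tr}\Pi=1$.

### Step 4. The error is small

Fix $y\in\overline B_1$. Let $v=u_{y,\rho(y)}$ and $\mu=\int_{B_3}|v|^q$. By Lemma 3.1(c), $\mu>0$. By (6.2), in $B_4$ we have
$$|v|\le(C\sigma)^\gamma\le1,\qquad v^2\le C\sigma^2|v|^q.$$
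So (1.3) and Lemma 3.1(a) give
$$\int_{B_2}|\nabla v|^2\le C\mu,\qquad\mu\le C\int_{B_{1/8}}|v|^q\le C\int_{B_{1/4}}|\nabla v|^2+C\sigma^2\mu.$$
For small $\sigma$, the last term can be absorbed. Since $p(x,y)\ge c\rho(y)^{-N}$ for $|x-y|\le\rho(y)/4$, we conclude that
$$c\,\rho(y)^\kappa\mu\le w(y)\le C\rho(y)^\kappa\mu\le C(R(y)+\tau)^\kappa.\tag{6.8}$$
By (6.6) and the definition of $T$, at the point $y$,
$$|\mathcal A-w(I+\kappa\Pi)|\le C\rho(y)^\kappa\int_{B_2}\big(\sigma|\nabla v|^2+v^2\big)\le C\sigma w.$$
Now fix $\sigma$ so that also $C\sigma\le\delta_0$. By (6.7), Proposition 5.2 applies to $w$ and $A=\mathcal A/w$.

### Step 5. The upper bound

We have $\int p(x,y)\,dy=1$ and $\rho<1/2$. Hence, by (1.3), (3.1) and Lemma 3.1(a),
$$\int_{B_1}w\ge\int_{B_{1/2}}|\nabla u|^2\ge c\int_{B_{1/4}}|u|^q-C\int_{B_{1/2}}u^2\ge c(\Lambda)\,m$$
for small $m$. By (6.8) and Proposition 5.2,
$$\int_{B_{1/2}}(R+\tau)^{-1}\le C\int_{B_{1/2}}w^{-1/\kappa}\le C(\Lambda)\,m^{-1/\kappa}.$$
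Let $\tau\to0$ and use (6.4). This proves (6.1), and with it Theorem A. ∎

**Proof of Corollary D.** Lift $u=\lambda^{-1/(2-q)}\varphi$ to a periodic function on $\mathbb R^N$. It is a solution with $\lambda_\pm=1$, and $\|u\|_{L^q(\mathbb T)}^{-(2-q)/2}=\sqrt\lambda$.

Apply Proposition 2.2 to $u_{0,r}$ and let $r\to\infty$. This gives $[\nabla u]_{C^{0,\alpha}(\mathbb R^N)}\le C(N,q)$. The gradient of $u$ vanishes somewhere. So does $u$, since otherwise it would be strictly sub- or superharmonic on $\mathbb T$. Hence $|u|\le C(\mathbb T,q)$.

Now apply Theorem A to $u_{0,r}$, with $r=r(\mathbb T)$ chosen so that $B_{r/2}$ contains a fundamental domain. ∎
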